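\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
The fourth order $C$-operator of a compact quaternionic contact manifold is known to be non-negative in dimensions greater than seven. We show that in dimension seven it has finite index if and only if the torsion and the scalar curvature satisfy the pseudo-Einstein equation $\dv T^0=3\,dS$. If the Lichnerowicz tensor is non-negative, or if the structure is conformal to a 3-Sasakian one, then the same equation is equivalent to the non-negativity of the $C$-operator. It follows that the sharp Lichnerowicz--Obata theorem holds on pseudo-Einstein manifolds with no hypothesis on the $P$-function.
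\end{abstract}

\title[The $C$-operator in dimension seven]{Non-negativity of the $C$-operator on a quaternionic contact manifold in dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper answers the question of when the $C$-operator of a compact seven dimensional quaternionic contact (qc) manifold is non-negative, in the curvature setting for which the operator was introduced.

The operator is due to Ivanov, Petkov and Vassilev \cite{IPV2}. Let $\nabla$ be the Biquard connection, $S$ the normalized qc-scalar curvature and $T^0$ the torsion tensor. In dimension seven, the $P$-form of a function $f$ and the $C$-operator are
\begin{equation}\label{e:defP}
\begin{aligned}
P_f(X)&=\nabla^3f(X,e_b,e_b)+\sum_{t=1}^3\nabla^3f(I_tX,e_b,I_te_b)-4S\,df(X)+4T^0(X,\nabla f),\\
Cf&=(\nabla_{e_a}P_f)(e_a).
\end{aligned}
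\end{equation}
In dimensions at least eleven the corresponding operator is always non-negative \cite{IPV2}, and sharp theorems of Lichnerowicz and Obata type hold under a curvature bound alone \cite{IPV1,IPV3}. In dimension seven the bound is imposed on the \emph{Lichnerowicz tensor}
\[
\cL=6Sg+10T^0 .
\]
The eigenvalue estimate of \cite{IPV2} and the rigidity theorem of Mohamed and Vassilev \cite{MV} then need a second hypothesis, namely $\int_Mf\,Cf\ge0$ for eigenfunctions $f$ of the sub-Laplacian. Petkov \cite{Pet} proved an estimate under a different assumption, which involves covariant derivatives of the torsion. To our knowledge the second hypothesis had been verified only when $T^0=0$ and $S$ is a non-negative constant \cite{IPV2}, and the geometric meaning of the non-negativity of $C$ was unknown.

The model for this question is the CR Paneitz operator, which is non-negative in dimensions at least five \cite{GL}. On a compact strictly pseudoconvex CR three-manifold of positive Yamabe constant it is non-negative exactly when the manifold is embeddable, by theorems of Chanillo, Chiu and Yang \cite{CCY} and of Takeuchi \cite{Tak}. In the qc case the answer turns out to be a local equation.

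\begin{dfn}
A seven dimensional qc structure is \emph{pseudo-Einstein} if the horizontal one-form
\[
E=dS-\tfrac13\dv T^0,\qquad \dv T^0=(\nabla_{e_a}T^0)(e_a,\cdot),
\]
vanishes identically.
\end{dfn}

The name is borrowed from three dimensional CR geometry, where the pseudo-Einstein condition is likewise a relation between the gradient of the scalar curvature and the divergence of the torsion \cite{Hi,CY}. The \emph{index} of $C$ is the supremum of the dimensions of the subspaces of $C^\infty(M)$ on which $\int_Mf\,Cf$ is negative definite. Thus $C$ is non-negative when its index is zero.

\begin{thrm}\label{t:main}
Let $(M,g,\mathbb Q)$ be a compact qc manifold of dimension seven.
\begin{enumerate}[a)]
\item The $C$-operator has finite index if and only if $M$ is pseudo-Einstein. In that case its kernel is infinite dimensional.
\item Suppose that $\cL\ge0$. Then the $C$-operator is non-negative if and only if $M$ is pseudo-Einstein.
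\end{enumerate}
\end{thrm}

Part a) involves no curvature assumption, and part b) involves no upper bound on the curvature or on its derivatives. The next result shows that in a qc conformal class the pseudo-Einstein equation is linear.

\begin{thrm}\label{t:conf}
Let $(M,\eta)$ be a compact qc manifold of dimension seven and let $\bar\eta=F\eta$ with $F>0$. Then
\begin{equation}\label{e:Ebar}
\bar E=F^{-2}\big(FE-\tfrac14P_F\big).
\end{equation}
In particular, the $C$-operator of $F\eta$ has infinite index for a $C^\infty$-open and dense set of positive functions $F$.

If $\eta$ is 3-Sasakian, then the $C$-operator of $F\eta$ is non-negative if and only if $P_F=0$. The solutions of this equation form an infinite dimensional space containing the constants.
\end{thrm}

Theorem \ref{t:main} removes the second hypothesis from the theorems of \cite{IPV2} and \cite{MV} on all pseudo-Einstein manifolds.

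\begin{cor}\label{c:LO}
Let $M$ be a compact pseudo-Einstein qc manifold of dimension seven with $\cL\ge k_0g$ for a constant $k_0>0$. Then every non-zero eigenvalue of the sub-Laplacian satisfies $\lambda\ge k_0/3$. If equality holds, then $M$ is qc equivalent to the standard 3-Sasakian sphere up to a homothety.
\end{cor}

The proofs rest on two facts. The first is the identity $\dv(I_sP_f)=4g(I_sE,\nabla f)$. The second is that the operator $w\mapsto(\dv w,\dv I_1w,\dv I_2w,\dv I_3w)$ on horizontal vector fields is sub-elliptic. Its adjoint is a Dirac operator whose kernel contains sections concentrating at any given point, and these detect $E$. When $E=0$, the two facts together bound all horizontal derivatives of $P_f$ in terms of $Cf$. We apply this bound to the eigenfunctions of $C$ relative to the sub-Laplacian.

We note two limits of these results. Some assumption is needed in Theorem \ref{t:main} b), see Remark \ref{r:hyp}, and we do not know whether positivity of the qc Yamabe constant suffices. Also, non-negativity on eigenfunctions alone is a priori weaker than non-negativity of $C$, and we do not characterize it.

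\begin{conv}\hfill
\begin{enumerate}[a)]
\item Manifolds are connected and without boundary. The letters $X,Y,w$ denote horizontal vector fields. Horizontal vectors and one-forms are identified by $g$, and so are bilinear forms and endomorphisms.
\item $e_1,\dots,e_4$ is a local orthonormal basis of $H$, and repeated $e_a$ are summed.
\item $s,t\in\{1,2,3\}$, the triple $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $I_0$ is the identity.
\item An expression with a free index $s$ is the list of components of a tensor with values in $V\cong\mathbb Q$, and it is always differentiated covariantly. For example, $\dv(I_sw)=g(I_s\nabla_{e_a}w,e_a)$.
\item Integrals are taken against $Vol_\eta$. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds}

The material of this section is taken from \cite{Biq,D,IMV,IV}, with the normalizations of \cite{IPV2}.

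\subsection{The Biquard connection}
A seven dimensional qc manifold carries a rank four distribution $H$, locally the kernel of $\eta=(\eta_1,\eta_2,\eta_3)$. On $H$ there are a metric $g$ and a bundle $\mathbb Q$ spanned by orthogonal complex structures with $I_1I_2=I_3$, and
\[
d\eta_s|_H=2\omega_s,\qquad \omega_s(X,Y)=g(I_sX,Y).
\]
As in \cite{IPV2}, the existence of Reeb vector fields $\xi_s$, which is Duchemin's integrability condition \cite{D}, is part of the definition. They span the vertical bundle $V$. We extend $g$ so that the $\xi_s$ are orthonormal and orthogonal to $H$, and we set $\xi_i\times\xi_j=\xi_k$.

The Biquard connection preserves $H$, $V$, $g$ and the identification $\xi_s\leftrightarrow I_s$. Its torsion is
\begin{equation}\label{e:tor}
T(X,Y)=2\sum_s\omega_s(X,Y)\xi_s,\qquad T(\xi_s,X)=T_sX,\qquad T(\xi_j,\xi_k)=-S\xi_i-\Lambda_i .
\end{equation}
Here $\Lambda_i$ is the horizontal part of $[\xi_j,\xi_k]$, and $T_s=\frac14(I_sT^0-T^0I_s)$. The tensors $T^0$ and $T_s$ are symmetric and trace-free.

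\subsection{Invariant decompositions}
Since $H$ has rank four, every symmetric bilinear form $\Theta$ on $H$ satisfies
\begin{equation}\label{e:alg}
\sum_{\mu=0}^3\Theta(I_\mu X,I_\mu Y)=(\tr\Theta)\,g(X,Y).
\end{equation}
The endomorphism $X\mapsto\nabla_Xw$ of $H$ has the orthogonal decomposition
\begin{equation}\label{e:dec}
\nabla w=\tfrac14(\dv w)\,I_0-\tfrac14\sum_s\dv(I_sw)\,I_s+\Sigma_w+\Omega_w ,
\end{equation}
where $\Sigma_w$ is symmetric and trace-free, and $\Omega_w$ is skew and commutes with $\mathbb Q$. For a function $f$ we write $\nabla f$ for the horizontal gradient and put
\[
\triangle f=-\dv\nabla f,\qquad f_s=df(\xi_s),\qquad Q_f=\Sigma_{\nabla f}.
\]
The Ricci identity $\nabla^2f(A,B)-\nabla^2f(B,A)=-df(T(A,B))$ gives
\begin{equation}\label{e:vert}
\dv(I_s\nabla f)=4f_s,\qquad \Omega_{\nabla f}=0 .
\end{equation}

\subsection{Torsion and curvature}
Define
\[
Ric(A,B)=R(e_a,A,B,e_a),\qquad 4\zeta_s(A,B)=R(e_a,A,B,I_se_a),\qquad 4\rho_s(A,B)=R(A,B,e_a,I_se_a).
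\]
By \cite{IMV,IV}, for $\xi\in V$,
\begin{equation}\label{e:curv}
\begin{gathered}
Ric|_H=4T^0+6Sg,\qquad 4\zeta_s(X,I_sY)=3T^0(X,Y)+T^0(I_sX,I_sY)+2Sg(X,Y),\\
R(A,B)\xi=2\sum_s\rho_s(A,B)\,\xi_s\times\xi,\qquad \rho_s(e_a,I_te_a)=-4S\delta_{st}.
\end{gathered}
\end{equation}
Consider the horizontal vectors
\[
\tau=\dv T^0,\qquad \tau_s=(\nabla_{e_a}T^0)I_se_a,\qquad N_s=(\nabla_{e_a}T_s)e_a=\tfrac14(I_s\tau-\tau_s).
\]
By \eqref{e:alg} we have $T^0=\sum_sI_sT^0I_s$. Hence $\tau=\sum_sI_s\tau_s$, which can be written as
\begin{equation}\label{e:taus}
I_j\tau_k-I_k\tau_j=-I_i\tau-\tau_i .
\end{equation}
We also need the following formulas from \cite{IMV} and \cite[Theorem 3.1]{IV}:
\[
g(\Lambda_k,X)=\rho_k(I_iX,\xi_i),\qquad 18\rho_k(\xi_i,I_jX)=3\,dS(X)-\tfrac52\tau(X)-\tfrac32\tau_k(I_kX).
\]
Replacing $X$ by $I_kX$ in the second one gives
\begin{equation}\label{e:Lambda}
18\Lambda_s=I_s\big(3\nabla S-\tfrac52\tau\big)-\tfrac32\tau_s .
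\end{equation}

\subsection{The divergence theorem and sub-elliptic estimates}\label{ss:an}
From now on $M$ is compact. Then $\int_M\dv w=0$ for every horizontal $w$ \cite{IMV}.

Let $W^l$ denote the space of sections whose horizontal derivatives of order at most $l$ are in $L^2$. Smooth sections are dense in $W^l$, and the inclusion $W^{l+1}\subset W^l$ is compact. Let $\nabla^*\nabla=-\nabla^2_{e_a,e_a}$. An operator of the form $\nabla^*\nabla$ plus a symmetric potential is hypoelliptic, is self-adjoint with domain $W^2$, and has compact resolvent; see \cite{RS}.

\section{The $P$-form}

By \eqref{e:vert}, the definition \eqref{e:defP} reads
\begin{equation}\label{e:P}
P_f=-\nabla\triangle f+4\sum_tI_t\nabla f_t-4B\nabla f,\qquad B=Sg-T^0,\qquad Cf=\dv P_f .
\end{equation}

\subsection{A Dirac operator}
For a function $f$ and a section $u=\sum_su_s\xi_s$ of $V$, let
\[
D(f,u)=\nabla f-\sum_sI_s\nabla u_s .
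\]
The formal adjoint is $D^*w=-\big(\dv w,\ \sum_s\dv(I_sw)\xi_s\big)$. The equation $D(f,u)=0$ is a covariant form of the equation defining the anti-CRF functions of \cite{IMV}.

\begin{lemma}\label{l:weit}
Let $\square=DD^*$ and $\cR=6Sg+2T^0$. Then $\square=\nabla^*\nabla+\cR$. Consequently, for $v,w\in W^1$,
\begin{equation}\label{e:weit}
\tfrac34(D^*v,D^*w)=(\Sigma_v,\Sigma_w)+(\Omega_v,\Omega_w)+\int_M\cR(v,w).
\end{equation}
\end{lemma}

\begin{proof}
Since $\dv(I_sw)=g(\nabla_{I_se_a}w,e_a)$, we have
\[
g(\square w,X)=-\sum_{\mu=0}^3g\big(\nabla^2_{I_\mu X,I_\mu e_a}w,\,e_a\big).
\]
By \eqref{e:alg}, the part of $\nabla^2w$ which is symmetric in the two derivatives contributes $g(\nabla^*\nabla w,X)$. The skew part is $\frac12R(\cdot,\cdot)w-\sum_t\omega_t\nabla_{\xi_t}w$. The vertical derivatives drop out, because $\sum_\mu\omega_t(I_\mu\cdot,I_\mu\cdot)=0$. By \eqref{e:curv} and \eqref{e:alg}, the curvature contributes
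\[
\tfrac12Ric(X,w)-2\sum_s\zeta_s(I_sX,w)=(2T^0+3Sg)(X,w)+3Sg(X,w)=\cR(X,w).
\]
Integrating by parts and using \eqref{e:dec} gives \eqref{e:weit}.
\end{proof}

By Section \ref{ss:an}, the space $\ker\square=\ker D^*$ is finite dimensional and consists of smooth sections. The Green operator $G$ of $\square$ is compact on $L^2$ and preserves smoothness. There is a constant $c_1$ such that
\begin{equation}\label{e:gap}
\|w\|\le c_1\|D^*w\|\qquad\text{for all } w\in W^1 \text{ orthogonal to }\ker\square .
\end{equation}
Lemma \ref{l:weit} shows that $GD$ is bounded from $L^2$ to $W^1$. If $w$ is a distribution with $D^*w\in L^2$, then $w-GD(D^*w)\in\ker\square$. Hence
\begin{equation}\label{e:reg}
D^*w\in L^2\quad\Longrightarrow\quad w\in W^1 .
\end{equation}

\subsection{The Bochner formula}
Define a symmetric bilinear form on $W^1$ by
\[
b(v,w)=2(\Sigma_v,\Sigma_w)+\int_M\cL(v,w).
\]
It is positive semi-definite when $\cL\ge0$.

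\begin{lemma}\label{l:boch}
Let $f\in W^2$ and let $w$ be smooth. Then
\begin{align}
(P_f,w)&=(\triangle f,\dv w)+4\sum_s(f_s,\dv I_sw)-4\int_MB(\nabla f,w),\label{e:B1}\\
(P_f,w)&=2(\triangle f,\dv w)+\tfrac23\,b(\nabla f,w).\label{e:B2}
\end{align}
If $P_f\in L^2$, both formulas hold for all $w\in W^1$.
\end{lemma}

\begin{proof}
Formula \eqref{e:B1} is \eqref{e:P} integrated by parts. By \eqref{e:vert}, the case $v=\nabla f$ of \eqref{e:weit} is
\[
4\sum_s(f_s,\dv I_sw)=(\triangle f,\dv w)+\tfrac43(Q_f,\Sigma_w)+\tfrac43\int_M\cR(\nabla f,w).
\]
Since $\frac43\cR-4B=\frac23\cL$, this gives \eqref{e:B2}. The last assertion follows by density.
\end{proof}

We shall use two other forms of \eqref{e:B2}:
\begin{gather}
P_f=-2\nabla\triangle f-\tfrac43\dv Q_f+\tfrac23\cL\nabla f,\label{e:Ppt}\\
(Cf,\varphi)=2(\triangle f,\triangle\varphi)-\tfrac23\,b(\nabla f,\nabla\varphi).\label{e:Cform}
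\end{gather}
The case $\varphi=f$ of \eqref{e:Cform} is the integrated Bochner formula of \cite{IPV2}. Formula \eqref{e:Cform} shows that $C$ is symmetric and that its bilinear form is continuous on $W^2$.

\subsection{The divergence of $I_sP_f$}

\begin{prop}\label{p:key}
On a seven dimensional qc manifold we have, for every function $f$,
\begin{equation}\label{e:key}
\dv(I_sP_f)=4g(I_sE,\nabla f),\qquad \dv(I_sE)=0 .
\end{equation}
\end{prop}

\begin{proof}
We use the first Bianchi identity
\[
\sum_{\rm cyc}R(A,A')A''=\sum_{\rm cyc}\big[(\nabla_AT)(A',A'')+T(T(A,A'),A'')\big].
\]
Apply it to the triples $(\xi_i,X,e_a)$ and $(\xi_j,\xi_k,e_a)$, and take the inner product with $e_a$. Since the $T_s$ are symmetric and trace-free, \eqref{e:tor} gives
\begin{equation}\label{e:bianchi}
Ric(\xi_i,X)=g\big(N_i-2I_j\Lambda_k+2I_k\Lambda_j,\,X\big),\qquad \dv\Lambda_i=0 .
\end{equation}

We compute $\dv(I_iP_f)$ from \eqref{e:P} term by term. By \eqref{e:vert},
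\begin{equation}\label{e:k1}
\dv(I_i\nabla\triangle f)=4\xi_i\triangle f,\qquad \dv(SI_i\nabla f)=4Sf_i-df(I_i\nabla S).
\end{equation}
The symmetric part of $I_iT^0$ is $2T_i$, and $\tr(I_iT^0I_s)=0$. Therefore
\begin{equation}\label{e:k2}
\dv(I_iT^0\nabla f)=2g(T_i,\nabla^2f)-df(\tau_i).
\end{equation}

The remaining term is $I_i\sum_tI_t\nabla f_t=-\nabla f_i+I_k\nabla f_j-I_j\nabla f_k$. For a section $v$ of $V$, the Ricci identity and the second line of \eqref{e:curv} give
\[
\dv(I_t\nabla v_s)=4g\big(\nabla_{\xi_t}v+S\,\xi_t\times v,\ \xi_s\big).
\]
Taking $v=\sum_sf_s\xi_s$ we obtain
\begin{equation}\label{e:k3}
\dv(I_k\nabla f_j-I_j\nabla f_k)=4\,df(T(\xi_j,\xi_k))+8Sf_i=4Sf_i-4\,df(\Lambda_i).
\end{equation}
Next, take the trace of the third order Ricci identity
\[
\nabla^3f(X,Y,\xi_i)=\nabla^3f(\xi_i,X,Y)+\nabla^2f(T_iX,Y)+\nabla^2f(X,T_iY)+df\big((\nabla_XT_i)Y\big)+R(\xi_i,X,Y,\nabla f).
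\]
Together with \eqref{e:bianchi}, this yields
\begin{equation}\label{e:k4}
\dv\nabla f_i=-\xi_i\triangle f+2g(T_i,\nabla^2f)+2\,df\big(N_i-I_j\Lambda_k+I_k\Lambda_j\big).
\end{equation}

When \eqref{e:k1}--\eqref{e:k4} are substituted, the terms $\xi_i\triangle f$, $g(T_i,\nabla^2f)$ and $Sf_i$ cancel. What is left is
\[
\tfrac14\dv(I_iP_f)=df\Big(I_i\nabla S-\tau_i-2N_i+2(I_j\Lambda_k-I_k\Lambda_j)-4\Lambda_i\Big).
\]
By \eqref{e:Lambda} and \eqref{e:taus},
\[
2(I_j\Lambda_k-I_k\Lambda_j)-4\Lambda_i=\tfrac16I_i\tau+\tfrac12\tau_i .
\]
Since $2N_i=\frac12I_i\tau-\frac12\tau_i$, the vector in the large bracket equals $I_i(\nabla S-\frac13\tau)=I_iE$. This proves the first formula in \eqref{e:key}.

For the second formula, observe that
\[
\dv\tau_s+\dv(I_s\tau)=\big((\nabla^2_{e_b,e_a}-\nabla^2_{e_a,e_b})T^0\big)(I_se_a,e_b).
\]
By the Ricci identity, the right-hand side is a linear combination of $g(T^0,\zeta_s)$, $\tr(T^0I_s\,Ric)$ and the traces $\tr\big((\nabla_{\xi_t}T^0)I_sI_t\big)$. The last traces vanish because $\nabla_{\xi_t}T^0$ is symmetric and trace-free. By \eqref{e:curv}, the first two terms are combinations of $\tr(T^0I_s)$ and $\tr((T^0)^2I_s)$, so they vanish too. Thus $\dv\tau_s=-\dv(I_s\tau)$. Now \eqref{e:Lambda} and \eqref{e:bianchi} give $3\dv(I_sE)=18\dv\Lambda_s=0$.
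\end{proof}

\section{Finite index implies the pseudo-Einstein equation}\label{s:nec}

Let $\cH$ be the space of smooth functions $f$ such that $D(f,u)=0$ for some smooth section $u$ of $V$. On this space $C$ reduces to an operator of the first order.

\begin{lemma}\label{l:CH}
If $f\in\cH$, then $Cf=-4E(\nabla f)$. For $f,f'\in\cH$ we have
\begin{equation}\label{e:CH}
(Cf,f')=2\int_Mff'\dv E .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nabla f=\sum_sI_s\nabla u_s$ and $\varphi\in C^\infty(M)$. By the symmetry of $C$ and Proposition \ref{p:key},
\begin{align*}
(Cf,\varphi)&=-(P_\varphi,\nabla f)=-\sum_s(u_s,\dv I_sP_\varphi)=-4\sum_s(u_sI_sE,\nabla\varphi)\\
&=4\sum_s\int_M\varphi\,g(\nabla u_s,I_sE)=-4\int_M\varphi\,E(\nabla f).
\end{align*}
For $f,f'\in\cH$, symmetry then gives $(Cf,f')=-2\int_ME(\nabla(ff'))$, which is \eqref{e:CH}.
\end{proof}

\subsection{Concentrating solutions}
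We construct elements of $\cH$ by correcting a solution on the flat model, as is done for peak sections in complex geometry.

Fix $x_0\in M$ and a local frame $e_a,\xi_s$ in which the $I_s$ have constant matrices. Let $x=(z,t)\in\mathbb R^4\times\mathbb R^3$ be the exponential coordinates of this frame centered at $x_0$. Put
\[
|x|=(|z|^4+|t|^2)^{1/4},\qquad x/\eps=(z/\eps,\,t/\eps^2).
\]
By \eqref{e:tor},
\begin{equation}\label{e:coord}
e_a=X_a+O(|x|)\,\partial_z+O(|x|^2)\,\partial_t,\qquad X_a=\partial_{z_a}-\sum_s(I_sz)_a\,\partial_{t_s}.
\end{equation}
The $X_a$ are the left-invariant horizontal fields of the quaternionic Heisenberg group, whose homogeneous dimension is $10$.

On this group let $\theta=(1+\frac12|z|^2,-t)\in\mathbb R^4$. Its components satisfy $\nabla\theta_\mu=I_\mu z$ for $\mu=0,\dots,3$. Let $\Phi(\theta)=|\theta|^{-2}$, which is harmonic in $\theta$, and denote its partial derivatives by subscripts. Set
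\[
f^0=\Phi_0(\theta),\qquad u^0_s=\Phi_s(\theta),\qquad \Psi=(f^0,u^0).
\]
Then
\[
\sum_sI_s\nabla u_s^0=\sum_s\Phi_{0s}I_sz-\sum_s\Phi_{ss}z=\sum_s\Phi_{0s}I_sz+\Phi_{00}z=\nabla f^0 ,
\]
so $\Psi$ solves the flat equation. It also satisfies
\begin{equation}\label{e:decay}
|\Psi|+|x||\partial_z\Psi|+|x|^2|\partial_t\Psi|\le c\,(1+|x|)^{-6},
\end{equation}
and the right-hand side is square integrable on the group. Let $\chi$ be a cut-off function supported in the chart and equal to $1$ near $x_0$.

\begin{lemma}\label{l:peak}
There are functions $f_\eps\in\cH$ such that $\|f_\eps-\eps^{-5}\chi\,f^0(x/\eps)\|\to0$ as $\eps\to0$. In particular, $f_\eps\to0$ weakly in $L^2$, the norms $\|f_\eps\|$ have a positive limit, and $\cH$ is infinite dimensional.
\end{lemma}

\begin{proof}
Let $\psi_\eps=\eps^{-5}\chi\,\Psi(x/\eps)$. By \eqref{e:coord} and \eqref{e:decay},
\[
|D\psi_\eps|\le c\,\eps^{-5}(1+|x|/\eps)^{-6}.
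\]
Hence $D\psi_\eps$ is bounded in $L^2$ and tends weakly to zero. It is orthogonal to $\ker D^*$, so the smooth section $\psi_\eps-D^*GD\psi_\eps$ belongs to $\ker D$. Since $G$ is compact,
\[
\|D^*GD\psi_\eps\|^2=(GD\psi_\eps,D\psi_\eps)\to0 .
\]
We take $f_\eps$ to be the function component of $\psi_\eps-D^*GD\psi_\eps$.
\end{proof}

\subsection{Negative subspaces}

\begin{prop}\label{p:inf}
If $E$ does not vanish identically, then $C$ has infinite index.
\end{prop}

\begin{proof}
Fix a positive integer $l$. Since $\int_M\dv E=0$, there are two cases.

\emph{Case 1: $\dv E(x_0)<0$ at some point $x_0$.} Take the functions $f_\eps$ concentrating at $x_0$. By \eqref{e:CH}, $(Cf_\eps,f_\eps)$ has a negative limit. For fixed $\eps$ we have $(Cf_\eps,f_{\eps'})\to0$ as $\eps'\to0$. Choosing $\eps_1,\dots,\eps_l$ small enough in succession, we make the matrix $(Cf_{\eps_p},f_{\eps_q})$ negative definite.

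\emph{Case 2: $\dv E\equiv0$.} By \eqref{e:CH}, the form of $C$ vanishes identically on $\cH$. Choose $x_0$ with $E(x_0)\ne0$, and let $X_E=\sum_aE(e_a)(x_0)X_a$. The function $f^0$ is non-zero and decays at infinity, so $X_Ef^0\not\equiv0$. Thus there is a compactly supported smooth function $\varphi$ on the group with $\int f^0X_E\varphi\ne0$.

Put $\varphi_\eps=\eps^{-4}\varphi(x/\eps)$. By Lemma \ref{l:CH},
\[
(Cf_{\eps'},\varphi_\eps)=4\big(f_{\eps'},E(\nabla\varphi_\eps)\big).
\]
By \eqref{e:coord}, $E(\nabla\varphi_\eps)$ differs from $\eps^{-5}(X_E\varphi)(x/\eps)$ by $o(1)$ in $L^2$. Hence $(Cf_\eps,\varphi_\eps)$ has a non-zero limit, while $(Cf_{\eps'},\varphi_\eps)\to0$ if one parameter tends to zero and the other is fixed. So we can choose $\eps_1,\dots,\eps_l$ for which the matrix $A=(Cf_{\eps_p},\varphi_{\eps_q})$ is invertible. The matrix of the form of $C$ on the $2l$ functions $f_{\eps_p},\varphi_{\eps_q}$ is then
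\[
\begin{pmatrix}0&A\\A^t&*\end{pmatrix},
\]
which has signature $(l,l)$.

In both cases the index is at least $l$.
\end{proof}

\section{Proof of Theorem \ref{t:main} and Corollary \ref{c:LO}}

In view of Proposition \ref{p:inf}, we assume throughout this section that $E=0$. Lemmas \ref{l:CH} and \ref{l:peak} then show that the kernel of $C$ is infinite dimensional. By Proposition \ref{p:key},
\begin{equation}\label{e:DP}
D^*P_f=(-Cf,0)
\end{equation}
for every smooth $f$, and hence for every distribution $f$.

\subsection{Eigenfunctions of $C$ relative to the sub-Laplacian}
The form of $C$ is not coercive on $W^2$, so negative eigenvalues cannot be produced by direct minimization. We get the necessary compactness by computing $\|P_f\|^2$, an idea used for qc-Einstein manifolds in \cite[Proposition 3.4]{IPV2}.

\begin{lemma}\label{l:eig}
Suppose that the index of $C$ is at least $l$. Then there are numbers $m_1,\dots,m_l>0$ and functions $\phi_1,\dots,\phi_l\in W^2$ of mean zero such that
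\[
C\phi_p=-m_p\triangle\phi_p,\qquad (\nabla\phi_p,\nabla\phi_q)=\delta_{pq},\qquad P_{\phi_p}\in W^1 .
\]
\end{lemma}

\begin{proof}
Let $U_n$ be the span of the first $n$ non-constant eigenfunctions of $\triangle$, and let $\lambda_1$ be the first positive eigenvalue. Diagonalize $(Cf,f)$ on $U_n$ with respect to $\|\nabla f\|^2$.

The form of $C$ is continuous on $W^2$ and annihilates the constants. The constants and the $U_n$ together span a dense subspace of $W^2$. By the min-max principle there is a $\delta>0$ such that, for all large $n$, the $l$ lowest eigenvalues on $U_n$ are at most $-\delta$.

Let $f\in U_n$ be an eigenvector with $\|\nabla f\|=1$ and eigenvalue $-m\le-\delta$. Since $\triangle f\in U_n$, we have $(Cf,\triangle f)=-m\|\triangle f\|^2$. By \eqref{e:DP}, formula \eqref{e:B1} with $w=P_f$ gives
\[
m\|\triangle f\|^2=-\|P_f\|^2-4\int_MB(\nabla f,P_f)\le4\sup_M|B|^2 .
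\]
As $m\ge\delta$ and $\|\triangle f\|^2\ge\lambda_1$, both $m$ and $\|\triangle f\|$ are bounded independently of $n$.

Along a subsequence, the $l$ lowest eigenvalues converge, and the corresponding eigenvectors converge weakly in $W^2$ and strongly in $W^1$. The limits are orthonormal and solve $C\phi_p=-m_p\triangle\phi_p$ in the sense of distributions, with $m_p\ge\delta$. Finally, $P_{\phi_p}\in W^1$ by \eqref{e:DP} and \eqref{e:reg}.
\end{proof}

In the next two subsections $f$ is one of the functions $\phi_p$, and we write
\[
m=m_p,\qquad w=P_f,\qquad a=\|\triangle f\|^2 .
\]
We have
\begin{equation}\label{e:w}
\|\nabla f\|=1,\qquad \dv w=-m\triangle f,\qquad \dv(I_sw)=0,\qquad \|D^*w\|^2=m^2a .
\end{equation}

\subsection{Finiteness of the index}
Let $w'$ be the component of $w$ orthogonal to $\ker\square$. Then $D^*w'=D^*w$, and \eqref{e:gap} gives $\|w'\|\le c_1m\sqrt a$. Formula \eqref{e:B1}, applied to $w'$, yields
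\[
\|w'\|^2+ma=-4\int_MB(\nabla f,w')\le4c_1m\sqrt a\,\sup_M|B| .
\]
Hence $\|\triangle\phi_p\|\le4c_1\sup_M|B|$, a bound which depends neither on $p$ nor on $l$. The functions of mean zero satisfying this bound form a precompact subset of $W^1$. Since the gradients $\nabla\phi_p$ are orthonormal, $l$ is bounded by a constant depending only on $M$. This completes the proof of part a).

\subsection{Non-negativity under the Lichnerowicz condition}
Suppose now that $\cL\ge0$ and that $C$ is not non-negative. Take $f$ from Lemma \ref{l:eig} with $l=1$.

The four eigenvalues of $T^0$ are at least $-\frac35S$ and have sum zero, so each is at most $\frac95S$. Therefore
\[
\tfrac52\cR-\cL=9Sg-5T^0\ge0 .
\]
From this inequality, \eqref{e:weit} and \eqref{e:w} we get
\begin{equation}\label{e:b1}
\tfrac23\,b(w,w)\le\tfrac53\Big(\|\Sigma_w\|^2+\int_M\cR(w,w)\Big)\le\tfrac54\|D^*w\|^2=\tfrac54m^2a .
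\end{equation}

By \eqref{e:w} we have $(w,\nabla f)=m$, and hence $\|w\|\ge m$. Applying \eqref{e:B2} first to $\nabla f$ and then to $w$ gives
\begin{equation}\label{e:b2}
\tfrac23\,b(\nabla f,\nabla f)=m+2a,\qquad \tfrac23\,b(\nabla f,w)=\|w\|^2+2ma\ge m(m+2a).
\end{equation}
The form $b$ is positive semi-definite. The Cauchy--Schwarz inequality together with \eqref{e:b1} and \eqref{e:b2} shows that
\[
m^2(m+2a)^2\le(m+2a)\cdot\tfrac54m^2a .
\]
This says $m+2a\le\frac54a$, which is impossible because $m>0$ and $a\ge0$. Thus $C$ is non-negative, and Theorem \ref{t:main} is proved.

\subsection{Proof of Corollary \ref{c:LO}}
Let $\triangle f=\lambda f$ with $\lambda>0$. By Theorem \ref{t:main} b) and \eqref{e:Cform},
\[
0\le(Cf,f)\le\big(2\lambda-\tfrac23k_0\big)\|\nabla f\|^2 ,
\]
so $\lambda\ge k_0/3$. In the case of equality, rescale so that $k_0=12$. The main theorem of \cite{MV} states that a closed seven dimensional qc manifold with $\cL\ge12g$, whose first eigenvalue is $4$ and whose first eigenfunctions satisfy $(Cf,f)\ge0$, is qc equivalent to the standard 3-Sasakian sphere. All these hypotheses hold here. \qed

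\section{Proof of Theorem \ref{t:conf}}

\subsection{Conformal change of the pseudo-Einstein equation}
Let $\bar\eta=F\eta$ and $v=\nabla F$. Then $\bar g=Fg$ and $Vol_{\bar\eta}=F^5Vol_\eta$. In dimension seven the transformation laws of \cite[Section 5]{IMV}, written there for $F=1/(2h)$, take the form
\begin{equation}\label{e:laws}
\begin{gathered}
\bar\xi_s=F^{-1}\xi_s-\tfrac12F^{-2}I_sv,\qquad \bar S=F^{-1}S+\tfrac12F^{-2}\triangle F-\tfrac12F^{-3}|v|^2,\\
\bar T^0=T^0-F^{-1}Q_F+2F^{-2}\big(dF\otimes dF-\tfrac14|v|^2g\big).
\end{gathered}
\end{equation}

We first find how the divergence changes. Since $T(w,X)$ is vertical,
\[
g(\nabla_Xw,X)=\tfrac12w\big(g(X,X)\big)-g([w,X]_H,X).
\]
By \eqref{e:tor} and \eqref{e:laws}, the horizontal part of $[w,X]$ with respect to $\bar V$ is $[w,X]_H-F^{-1}\sum_s\omega_s(w,X)I_sv$. Hence
\[
\bar g(\bar\nabla_Xw,X)=Fg(\nabla_Xw,X)+\tfrac12g(v,w)|X|^2+\sum_sg(I_sw,X)\,g(I_sv,X).
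\]
By \eqref{e:alg}, the last sum equals $g(v,w)|X|^2-g(w,X)g(v,X)$. Therefore $\bar\Sigma_w=F^2\Sigma_{w/F}$ as bilinear forms. Taking adjoints, every trace-free symmetric bilinear form $\Theta$ satisfies the equality of one-forms
\[
\overline{\dv}\,\Theta=F^{-6}\dv(F^5\Theta).
\]

Let $Jv=\sum_s dF(\xi_s)I_sv$. From \eqref{e:dec} and \eqref{e:vert},
\[
\nabla_vv=-\tfrac14(\triangle F)v-Jv+Q_Fv,\qquad \tfrac12\nabla|v|^2=-\tfrac14(\triangle F)v+Jv+Q_Fv .
\]
Differentiating \eqref{e:laws} and identifying one-forms with vectors by $g$, we find
\begin{align*}
d\bar S&=F^{-1}dS+F^{-2}\big(\tfrac12\nabla\triangle F-Sv\big)-Z,\\
\tfrac13\overline{\dv}\,\bar T^0&=\tfrac13F^{-1}\tau+F^{-2}\big(\tfrac53T^0v-\tfrac13\dv Q_F\big)-Z,
\end{align*}
with the same remainder in both lines:
\[
Z=F^{-3}\big(\tfrac34(\triangle F)v+Jv+Q_Fv\big)-\tfrac32F^{-4}|v|^2v .
\]
Subtracting and using \eqref{e:Ppt} proves \eqref{e:Ebar}.

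Put $\cP f=P_f-4fE$, so that $\bar E=-\frac14F^{-2}\cP F$. The kernel of $\cP$ is a proper closed linear subspace of $C^\infty(M)$. The assertion about an open and dense set therefore follows from Theorem \ref{t:main} a).

For $f>0$ we can apply \eqref{e:Ebar} to $f\bar\eta=fF\eta$ with either $\bar\eta$ or $\eta$ as the background. This gives the conformal covariance
\begin{equation}\label{e:cov}
\bar\cP f=F^{-2}\,\cP(Ff),
\end{equation}
which extends to all $f$ by linearity. In particular, if $E=\bar E=0$ and $\phi=Ff$, then
\begin{equation}\label{e:Cbar}
\int_Mf\,\bar Cf\;Vol_{\bar\eta}=-\int_MP_\phi\big(F\nabla\phi-\phi\nabla F\big)\,Vol_\eta .
\end{equation}

\subsection{The conformal class of a 3-Sasakian structure}
Let $\eta$ be 3-Sasakian, so that $T^0=0$ and $S=2$. We compute the right-hand side of \eqref{e:Cbar} by an integration by parts on a filling of $M$. The method is modeled on the CR argument of \cite{Tak}, with the quaternionic Hessian of \cite{Al} in place of the complex Hessian.

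Let $K=(0,1]\times M$ carry the hyper-K\"ahler cone metric $dr^2+r^2g$, with complex structures $J_s$ and $J_0=\mathrm{id}$. Along $M=\{r=1\}$ put $\nu=\partial_r$. Then $J_s|_H=I_s$ and $\xi_s=J_s\nu$. In this subsection we integrate against the Riemannian volumes; on $M$ this changes $Vol_\eta$ by a constant factor.

Extend each $\phi\in C^\infty(M)$ to a bounded harmonic function on $K$, denoted by the same letter, and define
\[
\cB\phi=\sum_{\mu=0}^3\Hess\phi\,(J_\mu\cdot,J_\mu\cdot),\qquad \beta_\phi=\cB\phi(\nu,\nu)|_M .
\]
On a hyper-K\"ahler manifold the Ricci tensor and the traces of the curvature against the $J_s$ vanish. Since $\phi$ is harmonic, it follows that the symmetric tensor $\cB\phi$ is divergence-free. We also have $\langle\cB\phi,\Hess F\rangle=\frac14\langle\cB\phi,\cB F\rangle$.

The covariant derivative of $r\partial_r$ on the cone is the identity. Using this and the harmonicity of $\phi$, we obtain along $M$
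\[
\beta_\phi=\triangle\phi-4\nu\phi,\qquad \cB\phi(\nu,\xi_s)=0,\qquad \cB\phi(\nu,X)=X(\nu\phi)+2X\phi+\sum_s(I_sX)(\xi_s\phi).
\]
A comparison with \eqref{e:P} shows that
\begin{equation}\label{e:PB}
P_\phi(X)=-X\beta_\phi-4\,\cB\phi(\nu,X).
\end{equation}

Now apply the divergence theorem on $K$ to the vector field $4\,\cB\phi\,(F\operatorname{grad}\phi-\phi\operatorname{grad}F)$. By interior estimates this field is $O(r^{-3})$, so the vertex does not contribute. The result is
\[
\int_K\big(F|\cB\phi|^2-\phi\langle\cB\phi,\cB F\rangle\big)=4\int_M\Big[\cB\phi\big(\nu,F\nabla\phi-\phi\nabla F\big)+\beta_\phi\,(F\nu\phi-\phi\,\nu F)\Big].
\]
Combining this with \eqref{e:PB} and integrating by parts on $M$, we arrive at
\begin{equation}\label{e:reilly}
-\int_MP_\phi\big(F\nabla\phi-\phi\nabla F\big)=\int_M\big(F\beta_\phi^2-\phi\,\beta_\phi\beta_F\big)+\int_K\big(F|\cB\phi|^2-\phi\langle\cB\phi,\cB F\rangle\big)
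\end{equation}
for all $\phi,F\in C^\infty(M)$.

The case $F=1$ of \eqref{e:reilly}, together with \eqref{e:PB}, shows that the conditions $C\phi=0$, $\cB\phi=0$ and $P_\phi=0$ are equivalent. By Theorem \ref{t:main} a), they define an infinite dimensional space.

Suppose that $F>0$ and $P_F=0$. Then $\cB F=0$, and $F>0$ on $K$ by the maximum principle. Hence the right-hand side of \eqref{e:reilly} is non-negative, and $\bar C$ is non-negative by \eqref{e:Cbar}. Conversely, if $\bar C$ is non-negative, then $\bar E=0$ by Theorem \ref{t:main} a), and $P_F=0$ by \eqref{e:Ebar}. This completes the proof of Theorem \ref{t:conf}. \qed

\begin{rmrk}
Corollary \ref{c:LO} applies to structures with non-zero torsion. On the unit sphere $S^7\subset\mathbb H^2$ let $F=1+\eps\ell$, where $\ell$ is a non-zero linear function. Then $P_F=0$ and $Q_F=0$. By \eqref{e:Ebar} and \eqref{e:laws}, for small $\eps\ne0$ the structure $F\eta$ is pseudo-Einstein and satisfies $\bar\cL>0$ and $\bar T^0\not\equiv0$.
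\end{rmrk}

\begin{rmrk}
Vanishing torsion does not imply the pseudo-Einstein equation. On $S^7$ let $F=1/h$, where $h=\alpha|q_1|^2+\gamma|q_2|^2$ and $\alpha>\gamma>0$. The function $h$ is pulled back from $S^4$, where it is a constant plus a first spherical harmonic, so $Q_h=0$. From \eqref{e:laws},
\[
\bar T^0=h^{-1}Q_h=0,\qquad \bar S=\frac{6\alpha\gamma}{h}-2(\alpha+\gamma).
\]
Thus $\bar E\ne0$, and $\bar C$ has infinite index.

This example contradicts \cite[Theorem 1.1]{IMV3}, which asserts that $T^0=0$ forces $S$ to be constant in dimension seven. The last step of that proof quotes a list of conformal factors on the Heisenberg group which is incomplete in this dimension; for instance, it omits $1+|q|^2$. That theorem is not used here, and in \cite[Lemma 2.10]{MV} the constancy of $S$ is proved directly.
\end{rmrk}

\begin{rmrk}\label{r:hyp}
The index of a pseudo-Einstein manifold can be arbitrarily large. The canonical $SO(3)$-bundle over a compact oriented hyperbolic four-manifold carries a qc structure with $T^0=0$ and $S$ a negative constant. If $f$ is pulled back from an eigenfunction of the base with eigenvalue $\lambda$, then $f_s=0$, and \eqref{e:P} gives $Cf=\lambda(\lambda+4S)f$. There are such bases with positive first Betti number \cite{Mi}, and their cyclic covers have arbitrarily many eigenvalues in the interval $(0,-4S)$.
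\end{rmrk}

\end{document}
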